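\documentclass[letterpaper,12pt,notitlepage]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ty}{\tilde y}
\newcommand{\ts}{\tilde s}
\newcommand{\tth}{\tilde\theta}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\begin{document}
\title{Confidence and Large Conflicts of Interest}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An organization can gain from an employee who misjudges how informative his observations are. When should he be overconfident? In the belief design model of \citet{espitia}, the answer is known for binary environments and for conflicts of interest that vary little, and monotonically, with the signal. I give necessary and sufficient conditions for any number of states and signals and for conflicts of any size. When the expected conflict varies with the signal, underconfidence is optimal exactly when the conflict is weakly below average on every range of lowest signals. Overconfidence is optimal exactly when the optimal actions, which have an explicit form, are at least as close to every increasing decision rule as those of a fully informed employee. If posteriors are ordered by stochastic dominance, a decreasing conflict guarantees this, however large it is, and no weaker condition on the conflict alone does. If only posterior means are ordered, a decreasing conflict is not enough. The characterization extends to continuous states and signals.
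\end{abstract}

\section{Introduction}

Managers tend to overrate the precision of what they know \citep{bendavid,moore}. \citet{espitia} explains why an organization might seek out such people. An employee whose interests differ from the organization's may react too weakly to his information, and an exaggerated view of that information makes him react more. In the \textit{belief design problem} that formalizes this idea, the organization selects the joint distribution of states and signals in which the employee believes, keeping both marginals correct. He is overconfident if this distribution is more concordant than the true one, and underconfident if it is less concordant. Which kind of employee does the organization want?

\citet{espitia} settles the question for two states and two signals, and shows in general that a well-calibrated employee is optimal exactly when the expected conflict of interest does not depend on the signal. The main result on the direction of miscalibration, Proposition 3 of that paper, is a local sufficient condition. If the expected conflict is strictly decreasing (increasing) in the signal \textit{and stays within some threshold $\bar\alpha$ of its mean}, then optimal employees act as overconfident (underconfident) ones. The threshold ensures that a perturbation of the true distribution has no negative entries, and the construction gives a threshold that shrinks with the probabilities being perturbed.

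Large conflicts raise two difficulties. The actions that the organization would ideally induce may be out of reach for every belief. Moreover, actions that are more extreme than the well-calibrated ones, and that some belief induces, need not be induced by any overconfident belief.

I obtain three results. First, the threshold can be removed when higher signals shift the posterior upward in the sense of first-order stochastic dominance (Proposition~\ref{prop:monotone}). It cannot be removed when signals are ordered only by their posterior means, as an example with three states and three signals shows.

Second, I give necessary and sufficient conditions that require neither a small nor a monotone conflict, nor stochastic dominance (Proposition~\ref{prop:main}). They rest on a description of all the behavior that overconfidence can produce (Proposition~\ref{prop:dual}). Actions with the correct mean are those of a weakly overconfident employee if and only if their mean absolute distance from every increasing decision rule is at most that of a fully informed employee's actions.

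Third, the monotonicity of the conflict in the first result cannot be weakened. For any expected conflict that rises between two adjacent signals, there is an environment with stochastically ordered posteriors in which no optimal employee is overconfident (Proposition~\ref{prop:sharp}). Underconfidence, in contrast, depends only on the signs of certain partial sums. The two biases are therefore mirror images for small conflicts but not for large ones.

Section~\ref{sec:transfers} applies the solution to transfers, and Appendix~\ref{app:general} treats general distributions.

\textbf{Related literature.}
The model, the definition of confidence, and the observation that the organization would like a constant bias are due to \citet{espitia}, who also surveys the work on overconfidence in organizations. The concordance order goes back to \citet{tchen} and \citet{epstein}.

As far as actions are concerned, belief design is a weak optimal transport problem whose solution on the line is known \citep{gozlan,alfonsi,backhoff}; see \citet{kleiner} for related uses of majorization in economics. Lemma~\ref{lem:actions} is the finite case of that solution, and I claim no novelty for it. Those results do not compare the optimal joint distribution with a given one, which is the question here.

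Proposition~\ref{prop:dual} adds a concordance constraint to the classical description of posterior means by the convex order \citep{blackwell,strassen}. On permutation matrices, concordance is the reversed Bruhat order, and the corresponding polytopes are known to be Minkowski sums of matroid polytopes \citep{kodama,tsukerman,fan}. That structure suggested my proof, which uses the greedy algorithm of \citet{edmonds} and a monotonicity argument in the style of \citet{topkis}. To my knowledge, the test by increasing rules and the accompanying distance formula are new.

Finally, \citet{athey} compare signals by stochastic orders suited to monotone decision problems, and \citet{ganuza} compare them by the dispersion of posterior means. Lemma~\ref{lem:ascent} links the two approaches, by obtaining more dispersed posterior means from a more concordant distribution.

\section{Model}

The model is that of \citet{espitia}.

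\textbf{Players and actions.}
An agent (\textit{he}) chooses $x\in\R$ on behalf of a principal (\textit{she}). The possible states are $\theta_1<\dots<\theta_n$. Her payoff is $-(x-\theta)^2$ and his is $-(x-y(\theta))^2$, where $y$ is strictly increasing. The \textit{conflict of interest} is $c(\theta):=y(\theta)-\theta$. Tildes mark random variables, and I write $y_i:=y(\theta_i)$ and $\ty:=y(\tth)$.

\textbf{Information.}
The agent privately observes one of the signals $s_1<\dots<s_m$, where $n,m\ge2$. The true joint distribution $f$ of the state and the signal has full support. Let $p_j$ be the probability of $s_j$, let $P_l:=\sum_{j\le l}p_j$, and define
\[
\mu_j:=\E_f[\tth\mid s_j],\qquad \gamma_j:=\E_f[c(\tth)\mid s_j],\qquad \bar c:=\E_f[c(\tth)].
\]
Signals are labeled so that $\mu_1<\dots<\mu_m$. I identify vectors in $\R^m$ with functions of the signal, and $\E$ without a subscript averages them with the weights $p_j$.

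\textbf{Belief design.}
The principal selects the agent's belief $g$ from the set $\G$ of joint distributions with the same marginals as $f$. The state and the signal are then drawn from $f$, and after $s_j$ the agent takes the action $a_g(j):=\E_g[\ty\mid s_j]$. Call $a_g$ his \textit{action profile} and $\beta_g:=a_g-\mu$ his \textit{bias}. Note that $\beta_f=\gamma$ and that $\E[\beta_g]=\bar c$ for all $g\in\G$. The principal's expected payoff is
\[
-\E\big[\mathrm{Var}_f(\tth\mid\ts)\big]-\E[\beta_g^2].
\]
A belief, or the agent who holds it, is \textit{optimal} if it minimizes $\E[\beta_g^2]$ over $\G$. The \textit{ideal profile} $\mu+\bar c$ has constant bias, so any belief that induces it is optimal.

\section{Definitions and an Example}\label{sec:definitions}

\textbf{Confidence.}
Beliefs are compared through their cumulative distribution functions.

\begin{definition}
For $g,h\in\G$, write $g\succeq h$ if $\Pr_g[\tth\le\theta_k,\ts\le s_l]\ge\Pr_h[\tth\le\theta_k,\ts\le s_l]$ for all $k$ and $l$. The agent is \textbf{well-calibrated} if $g=f$. If $g\ne f$, he is \textbf{overconfident} when $g\succeq f$ and \textbf{underconfident} when $g\preceq f$.
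\end{definition}

All optimal beliefs induce the same actions (Lemma~\ref{lem:actions}). Hence ``some optimal agent is overconfident'' means the same as ``every optimal agent acts as an overconfident agent,'' which is the conclusion in \citet[Proposition 3]{espitia}.

\begin{definition}
A distribution $g\in\G$ is \textbf{monotone} if $\Pr_g[\tth\le\theta_k\mid s_j]$ is nonincreasing in $j$ for every $k$.
\end{definition}

This is the positive regression dependence of \citet{lehmann}. It is weaker than the monotone likelihood ratio property, and it is a natural way to say that high signals favor high states. I assume it only where stated.

\textbf{An example.}
Let the states be $-60,0,60$ and let $y(\theta)=2\theta/3$, so that the agent underreacts to the state. With states as rows and signals as columns, let
\[
f=\frac1{60}\begin{pmatrix}13&6&1\\1&13&6\\6&1&13\end{pmatrix},\qquad
g=\frac1{120}\begin{pmatrix}25&15&0\\11&25&4\\4&0&36\end{pmatrix}.
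\]
Here $\mu=(-21,-15,36)$ is strictly increasing, $\gamma=(7,5,-12)$ is strictly decreasing, and $\bar c=0$. Both matrices have uniform marginals and $a_g=\mu$. Thus every optimal agent has zero bias and chooses $-15$ after $s_2$.

However, any $h\succeq f$ satisfies $h(\theta_1,s_1)\ge13/60$, and so $\Pr_h[\theta_1\mid s_2]\le7/20$. Its action after $s_2$ is then at least $-40\cdot7/20=-14$. No optimal agent is overconfident, although all the hypotheses of \citet[Proposition 3]{espitia} other than the threshold hold. The distribution $f$ is not monotone, since the highest state is more likely after $s_1$ than after $s_2$.

\section{Analysis}

I begin with the optimal actions. I then ask which beliefs induce them, first under monotone information and then in general. Appendix~\ref{app:proofs} contains the proofs.

\subsection{Optimal actions}

Say that $g$ \textit{separates at $l$}, for $1\le l<m$, if every state it considers possible after $s_1,\dots,s_l$ is weakly below every state it considers possible after $s_{l+1},\dots,s_m$. Let $\bar g$ be the most confident belief, whose distribution function is $\min\{\Pr_f[\tth\le\theta_k],P_l\}$. It separates at every $l$. Write $\bar a:=a_{\bar g}$.

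\begin{lemma}\label{lem:actions}
A belief $g$ is optimal if and only if $\beta_g$ is nonincreasing and $g$ separates at every $l$ with $\beta_g(l)>\beta_g(l+1)$. All optimal beliefs induce the same profile $a^*=\mu+\beta^*$. The bias $\beta^*_j$ is the slope on $(P_{j-1},P_j)$ of the least concave majorant of the points
\[
\Big(P_l,\ \sum_{j\le l}p_j(\bar a_j-\mu_j)\Big),\qquad l=0,\dots,m.
\]
\end{lemma}

In words, the optimal bias is obtained by ironing the bias of the most confident agent. Define the \textit{cumulative conflict} and the \textit{room for confidence} at $l$ by
\[
C_l:=\sum_{j\le l}p_j(\gamma_j-\bar c),\qquad \sigma_l:=\sum_{j\le l}p_j\big(a_f(j)-\bar a_j\big).
\]
The points in the lemma have heights $P_l\bar c+C_l-\sigma_l$. Consequently,
\begin{equation}\label{eq:ideal}
a^*=\mu+\bar c\quad\Longleftrightarrow\quad C_l\le\sigma_l\ \text{ for all } l.
\end{equation}
Since $f$ has full support, it separates nowhere. The lemma therefore also recovers \citet[Proposition 2]{espitia}: $f$ is optimal if and only if $\gamma$ is constant.

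\subsection{Monotone information}

Suppose that the agent's bias falls between $s_l$ and $s_{l+1}$. The principal would like lower actions up to $s_l$ and higher actions above it. She can get them by matching, at random, cases with a signal up to $s_l$ with cases with a higher signal, and exchanging the two states whenever they are in the wrong order. This makes the belief more concordant. If the belief is monotone, it remains so, and within each of the two groups the bias moves down by more (or up by less) at higher signals. A nonincreasing bias thus remains nonincreasing, and the process can continue until the conditions of Lemma~\ref{lem:actions} are met.

\begin{lemma}\label{lem:ascent}
If $h\in\G$ is monotone and $\beta_h$ is nonincreasing, then there is a monotone optimal belief $g\succeq h$.
\end{lemma}

Starting from $h=f$ gives the first part of the next result.

\begin{proposition}\label{prop:monotone}
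Suppose that $f$ is monotone and $\gamma$ is not constant.
\begin{enumerate}
\item If $\gamma$ is nonincreasing, some optimal agent is overconfident.
\item If $\gamma$ is nondecreasing, some optimal agent is underconfident.
\end{enumerate}
In both cases his belief can be chosen monotone.
\end{proposition}

There is no bound on the size of the conflict, and the first part holds whether or not the ideal profile is attainable. When $f$ is monotone, $\gamma$ inherits the monotonicity of $c$. So if $c$ is not constant and
\[
y(\theta')-y(\theta)\le\theta'-\theta\qquad\text{for all }\theta'>\theta,
\]
then overconfidence is optimal for \textit{every} monotone $f$ under which the expected conflict varies. This is the condition that governs the binary model.

Lemma~\ref{lem:ascent} also ranks positions. Take two problems with the same marginals and the same $y$, and suppose that $\mu'-\mu$ is nondecreasing, so that the second calls for stronger reactions. The first has a monotone optimal belief $g$, by the lemma applied to the independent distribution. Since $a_g-\mu'=\beta^*-(\mu'-\mu)$ is nonincreasing, the second has a monotone optimal belief $g'\succeq g$.

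\subsection{General case}

I now allow any $f$ and any conflict. Call a vector $z\in\R^m$ a \textit{rule}. An overconfident agent believes that every nondecreasing rule tracks his preferred action at least as well as it really does. His own action is a conditional mean, so on average it is no further from the rule than he believes his preferred action to be. The next result shows that this is the only restriction on his behavior.

\begin{proposition}\label{prop:dual}
For every $a\in\R^m$ with $\E[a]=\E_f[\ty]$,
\begin{equation}\label{eq:dual}
\min_{g\in\G,\ g\succeq f}\E|a_g-a|=\max_{z\ \mathrm{nondecreasing}}\Big\{\E|a-z|-\E_f|\ty-z(\ts)|\Big\}.
\end{equation}
The maximum is attained by a rule with values in $\{y_1,\dots,y_n\}$. In particular, $a$ is induced by some $g\succeq f$ if and only if $\E|a-z|\le\E_f|\ty-z(\ts)|$ for all nondecreasing $z$. The same statements hold with $g\preceq f$ and nonincreasing rules.
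\end{proposition}

Constant rules give the convex order, which describes the profiles induced by arbitrary beliefs. The other rules give the additional content of overconfidence. The test is easy to run: the maximum in \eqref{eq:dual} equals $\max_iV_m(i)$, where $V_0:=0$ and
\[
V_j(i):=p_j\Big(|a_j-y_i|-\E_f\big[|\ty-y_i|\,\big|\,s_j\big]\Big)+\max_{i'\le i}V_{j-1}(i').
\]
In the example of Section~\ref{sec:definitions}, the rule $z=(-40,0,0)$ gives $\E|a^*-z|=70/3$ and $\E_f|\ty-z(\ts)|=68/3$.

Together with the formula for $a^*$, this yields the complete classification.

\begin{proposition}\label{prop:main}
Suppose that $\gamma$ is not constant.
\begin{enumerate}
\item Some optimal agent is underconfident if and only if $C_l\le0$ for all $l$. In that case $a^*=\mu+\bar c$.
\item Some optimal agent is overconfident if and only if
\begin{equation}\label{eq:test}
\E|a^*-z|\le\E_f|\ty-z(\ts)|\qquad\text{for all nondecreasing }z.
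\end{equation}
In that case $C_l\ge0$ for all $l$.
\end{enumerate}
The two cases are mutually exclusive. If neither holds, no optimal belief is comparable with $f$.
\end{proposition}

The first condition is simpler because a nonincreasing rule crosses the ideal profile at most once, whereas a nondecreasing rule can cross it many times. For small conflicts the difference disappears: the perturbation constructed by \citet{espitia} is overconfident whenever all $C_l\ge0$ and it is feasible. One might hope that, at least under monotone information, $C_l\ge0$ would suffice for conflicts of any size. It does not, and neither does any other weakening of the hypothesis on $\gamma$ in Proposition~\ref{prop:monotone}.

\begin{proposition}\label{prop:sharp}
Fix signal probabilities $p_1,\dots,p_m>0$ and a nonconstant $\gamma\in\R^m$. The following are equivalent.
\begin{enumerate}
\item The vector $\gamma$ is nonincreasing.
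\item Some optimal agent is overconfident in every model that has signal probabilities $p$, expected conflict $\gamma$, and a monotone true distribution.
\end{enumerate}
\end{proposition}

\section{Transfers}\label{sec:transfers}

Let the principal also commit to a wage $w(x)\ge0$, which is added to the agent's payoff and subtracted from hers. Ties are broken in her favor. \citet[Proposition 4]{espitia} gives a condition under which wages do not alter the optimal belief in the binary model, and leaves larger finite models open.

\begin{proposition}\label{prop:transfers}
Suppose that $|\beta_j^*|\le\min_l(a^*_{l+1}-a^*_l)$ for all $j$. Then the optimal beliefs are the same with and without transfers. After $s_j$, the agent chooses $\mu_j+\beta^*_j/2$ and receives $(\beta^*_j)^2/4$.
\end{proposition}

If the ideal profile is attainable, the hypothesis reads $|\bar c|\le\min_l(\mu_{l+1}-\mu_l)$ and the wage is always $\bar c^2/4$. For $m=2$ these are the condition and the wage in \citet{espitia}. Attainability is needed for the flat wage even in the binary model. For instance, take states $0$ and $10$, $y(\theta)=3+\theta/3$, and $f$ with diagonal entries $0.4$ and off-diagonal entries $0.1$, an example from that paper. Then $a^*=(3,19/3)$ and $\beta^*=(1,-5/3)$, so the wages are $1/4$ and $25/36$.

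\section{Conclusions}

An organization whose employee underreacts to monotone information is best served by overconfidence, however severe the underreaction. Outside that case, the demand for underconfidence can still be read from the expected conflict alone. The demand for overconfidence also depends on how the posteriors overlap, and condition \eqref{eq:test} describes that dependence exactly.

Two questions remain. Proposition~\ref{prop:dual} does not involve the principal's preferences, so it applies to any objective once the optimal actions are known, but I have solved for those actions only under quadratic loss. In addition, Proposition~\ref{prop:transfers} is only a sufficient condition, and I have not determined the optimal belief under transfers when it fails.

\appendix
\numberwithin{equation}{section}
\numberwithin{proposition}{section}

\section{Proofs}\label{app:proofs}

Write $[l]:=\{1,\dots,l\}$, $p(J):=\sum_{j\in J}p_j$, and $\Delta_k:=y_{k+1}-y_k>0$, and set $\theta_0=s_0=-\infty$. Unless indicated otherwise, sums over $k$ run from $1$ to $n-1$. Summation by parts gives
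\begin{equation}\label{eq:parts}
a_g(j)=y_n-\sum_k\Delta_k\Pr\nolimits_g[\tth\le\theta_k\mid s_j].
\end{equation}
Let $A_g(l):=\sum_{j\le l}p_ja_g(j)$. By \eqref{eq:parts}, $g\succeq h$ implies $A_g\le A_h$. A belief separates at $l$ exactly when its distribution function agrees with that of $\bar g$ at $(\theta_k,s_l)$ for all $k$. Since $\bar g\succeq g$ for all $g\in\G$, it follows that
\begin{equation}\label{eq:sep}
A_g(l)\ge A_{\bar g}(l),\quad\text{with equality if and only if $g$ separates at $l$.}
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:actions}]
The set of feasible profiles is convex and compact, and the loss is strictly convex in the profile. So $a^*$ exists and is unique. Fix $g$ and let $\beta:=\beta_g$. By convexity, $g$ is optimal if and only if it minimizes the linear function $h\mapsto\E[\beta a_h]=\E_h[\beta(\ts)\ty]$ over $\G$.

Suppose that $g$ satisfies the stated conditions. We have
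\[
\E[\beta a_h]=\beta_m\E_f[\ty]+\sum_{l<m}(\beta_l-\beta_{l+1})A_h(l).
\]
The coefficients $\beta_l-\beta_{l+1}$ are nonnegative, and by \eqref{eq:sep} the belief $g$ minimizes $A_h(l)$ whenever the coefficient is positive. Hence $g$ is optimal.

Conversely, let $g$ be optimal and suppose that $\beta_j>\beta_{j'}$. Every state possible after $s_j$ must be weakly below every state possible after $s_{j'}$, since otherwise exchanging a little mass between the two signals would lower $\E_h[\beta(\ts)\ty]$. Thus $a_g(j)\le a_g(j')$, which gives $\mu_j<\mu_{j'}$ and so $j<j'$. It follows that $\beta$ is nonincreasing and that $g$ separates wherever $\beta$ falls.

Finally, the piecewise linear function through the points $(P_l,\sum_{j\le l}p_j\beta_j^*)$ is concave. By \eqref{eq:sep}, it lies weakly above the points in the statement and meets them at its endpoints and kinks. It is therefore their least concave majorant.
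\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ascent}]
Let $\mathcal K$ be the set of monotone $g\in\G$ such that $g\succeq h$ and $\beta_g$ is nonincreasing. It is compact and contains $h$. Choose $g\in\mathcal K$ to maximize $\sum_{k,l}\Pr_g[\tth\le\theta_k,\ts\le s_l]$. By Lemma~\ref{lem:actions}, it suffices to show that $g$ separates wherever $\beta_g$ falls.

Suppose that $\beta_g(l)>\beta_g(l+1)$ and that $g$ does not separate at $l$. For $k=0,\dots,n$, put
\[
G_j(k):=\Pr\nolimits_g[\tth\le\theta_k\mid s_j],\quad
H_k:=\sum_{j\le l}p_j\big(1-G_j(k)\big),\quad
L_k:=\sum_{j>l}p_jG_j(k).
\]
Then $H_k$ is nonincreasing, $L_k$ is nondecreasing, $H_n=L_0=0$, and $H_kL_k>0$ for some $k$. For $\varepsilon\in(0,1)$, define new posteriors by
\begin{align*}
1-G_j'(k)&:=(1-\varepsilon L_k)\big(1-G_j(k)\big)&&\text{for }j\le l,\\
G_j'(k)&:=(1-\varepsilon H_k)\,G_j(k)&&\text{for }j>l.
\end{align*}
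Each $G_j'$ increases weakly from $0$ to $1$, so it is a distribution function. Let $g'$ be the resulting joint distribution.

\textit{Marginals and concordance.} The terms $p_j(G_j'(k)-G_j(k))$ are nonnegative for $j\le l$, with sum $\varepsilon H_kL_k$. They are nonpositive for $j>l$, with sum $-\varepsilon H_kL_k$. Hence $g'\in\G$, $g'\succeq g$, and $g'\ne g$.

\textit{Monotonicity.} On each side of $l$, the number $G_j'(k)$ is the same increasing function of $G_j(k)$ for all $j$. Across $l$, we have $G_l'\ge G_l\ge G_{l+1}\ge G_{l+1}'$. Hence $g'$ is monotone.

\textit{Bias.} By \eqref{eq:parts},
\[
\beta_{g'}(j)-\beta_g(j)=
\begin{cases}
-\varepsilon\sum_k\Delta_kL_k\big(1-G_j(k)\big)&\text{if }j\le l,\\
\phantom{-}\varepsilon\sum_k\Delta_kH_k\,G_j(k)&\text{if }j>l.
\end{cases}
\]
Both expressions are nonincreasing in $j$ because $g$ is monotone. For small $\varepsilon$, the strict fall at $l$ also survives. Hence $\beta_{g'}$ is nonincreasing.

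Thus $g'\in\mathcal K$, which contradicts the choice of $g$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:monotone}]
Since $\gamma$ is not constant, $f$ is not optimal. The first part is then Lemma~\ref{lem:ascent} with $h=f$.

For the second part, a nondecreasing $\gamma$ gives $C_l\le0$ for all $l$. Let $a^0:=\mu+\bar c$ and
\[
d_g(l):=\sum_{j\le l}p_j\big(a^0_j-a_g(j)\big),
\]
so that $d_f(l)=-C_l\ge0$. Among the monotone $g\preceq f$ with $d_g\ge0$, choose one that minimizes $\sum_ld_g(l)$. If $d_g=0$, then $g$ induces the ideal profile and we are done.

Otherwise, let $l$ be the largest maximizer of $d_g$. Then $0<l<m$ and
\[
a_g(l)\le a^0_l<a^0_{l+1}<a_g(l+1).
\]
Add $\varepsilon\,[g(\cdot\mid s_{l+1})-g(\cdot\mid s_l)]$ to column $l$ of $g$ and subtract it from column $l+1$. For small $\varepsilon>0$, the two new posteriors are mixtures of the old ones and remain in the same order. The new belief is therefore monotone, and it is below $g$ in concordance. The function $d_g$ changes only at $l$, where it falls strictly and stays positive. This contradicts the choice of $g$.
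\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dual}]
The argument uses neither full support nor the ordering of $\mu$. The statement for $g\preceq f$ therefore follows from the one for $g\succeq f$ by reversing the order of the signals. Since $|u|=2u_+-u$ and $\E[a]=\E_f[\ty]$,
\begin{equation}\label{eq:plus}
\E|a-z|-\E_f|\ty-z(\ts)|=2\Big\{\E(z-a)_+-\E_f\big(z(\ts)-\ty\big)_+\Big\}.
\end{equation}
Let $D$ be the maximum of this expression over nondecreasing rules with values in $\{y_1,\dots,y_n\}$. The rule $z\equiv y_1$ shows that $D\ge0$.

\medskip\noindent\textbf{Step 1 (lower bound).}
Let $g\succeq f$ and let $z$ be nondecreasing. For each $t$, the event $\{\ty\le t<z(\ts)\}$ combines low states with high signals, so it is weakly less likely under $g$ than under $f$. Integrating over $t$ gives $\E_g(z(\ts)-\ty)_+\le\E_f(z(\ts)-\ty)_+$, and hence $\E_g|\ty-z(\ts)|\le\E_f|\ty-z(\ts)|$. By the triangle inequality and Jensen's inequality,
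\[
\E|a-z|\le\E|a-a_g|+\E|a_g-z|\le\E|a-a_g|+\E_f|\ty-z(\ts)|.
\]
It remains to find $g\succeq f$ with $\E|a_g-a|\le D$.

\medskip\noindent\textbf{Step 2 (a rank function).}
For $0\le k\le n$, $0\le l\le m$, and $J\subseteq[m]$, define
\begin{gather*}
R_k(l):=\Pr\nolimits_f[\tth\le\theta_k,\ts>s_l],\qquad
\Phi_k(l,J):=p(J\cap[l])+R_k(l),\\
r_k(J):=\min_{0\le l\le m}\Phi_k(l,J).
\end{gather*}
Directly from the definition,
\begin{equation}\label{eq:boundary}
r_0(J)=r_k(\emptyset)=0,\qquad r_n(J)=p(J),\qquad r_k([m])=\Pr\nolimits_f[\tth\le\theta_k].
\end{equation}
For $l<l'$, the difference
\begin{equation}\label{eq:diff}
\Phi_k(l,J)-\Phi_k(l',J)=\Pr\nolimits_f[\tth\le\theta_k,\ s_l<\ts\le s_{l'}]-p\big(J\cap([l']\setminus[l])\big)
\end{equation}
is nondecreasing in $k$ and nonincreasing in $J$. Adding an element $j\notin J$ to $J$ raises $\Phi_k(l,J)$ by $p_j$ if $l\ge j$ and leaves it unchanged otherwise. Therefore
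\[
r_k(J\cup\{j\})-r_k(J)=\min\Big\{p_j,\ \Big(\min_{l<j}\max_{l'\ge j}\big[\Phi_k(l,J)-\Phi_k(l',J)\big]\Big)_+\Big\}.
\]
So these increments, too, are nondecreasing in $k$ and nonincreasing in $J$.

\medskip\noindent\textbf{Step 3 (a belief for each ordering of the signals).}
Fix a permutation $j_1,\dots,j_m$ of $[m]$ and let $J_t:=\{j_1,\dots,j_t\}$, with $J_0:=\emptyset$. Define
\[
x_k(j_t):=r_k(J_t)-r_k(J_{t-1}),\qquad g(\theta_k,s_j):=x_k(j)-x_{k-1}(j).
\]
Step 2 shows that $g\ge0$, and \eqref{eq:boundary} shows that $g$ has the marginals of $f$. Moreover, $x_k(j)=\Pr_g[\tth\le\theta_k,\ts=s_j]$. For $T:=[m]\setminus[l]$, the fact that increments are nonincreasing in $J$ gives
\[
\sum_{j\in T}x_k(j)\le\sum_{t:\,j_t\in T}\big[r_k(J_t\cap T)-r_k(J_{t-1}\cap T)\big]=r_k(T)\le\Phi_k(l,T)=R_k(l).
\]
Hence $g\succeq f$. By \eqref{eq:parts}, each set $J\in\{J_1,\dots,J_m\}$ satisfies
\begin{equation}\label{eq:greedy}
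\E[\mathbf 1_Ja_g]=y_np(J)-\sum_k\Delta_kr_k(J).
\end{equation}

\medskip\noindent\textbf{Step 4 (a rule for each set).}
Fix such a set $J$, and let $l_k$ be the largest minimizer of $\Phi_k(\cdot,J)$ for $k=1,\dots,n$. Because \eqref{eq:diff} is nondecreasing in $k$, we have $l_1\le\dots\le l_n=m$. Let $z_j:=y_{k(j)}$, where $k(j):=\min\{k:l_k\ge j\}$. This rule is nondecreasing, and $z_j\le y_k$ if and only if $j\le l_k$. Consequently,
\[
\E[\mathbf 1_Jz]=y_np(J)-\sum_k\Delta_k\,p(J\cap[l_k]),\qquad
\E_f\big(z(\ts)-\ty\big)_+=\sum_k\Delta_kR_k(l_k).
\]
The difference of these two quantities is the right side of \eqref{eq:greedy}. Using \eqref{eq:plus},
\begin{equation}\label{eq:half}
\E[\mathbf 1_J(a_g-a)]=\E[\mathbf 1_J(z-a)]-\E_f\big(z(\ts)-\ty\big)_+\le D/2.
\end{equation}

\medskip\noindent\textbf{Step 5 (conclusion).}
Given $\lambda\in[-1,1]^m$, choose the permutation so that $\lambda_{j_1}\ge\dots\ge\lambda_{j_m}$, and let $g$ be the belief from Step 3. Since $\E[a_g-a]=0$, inequality \eqref{eq:half} yields
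\[
\E[\lambda(a_g-a)]=\sum_{t<m}(\lambda_{j_t}-\lambda_{j_{t+1}})\,\E[\mathbf 1_{J_t}(a_g-a)]\le D.
\]
The set $\{g\in\G:g\succeq f\}$ is convex and compact. By the minimax theorem,
\[
\min_{g\succeq f}\E|a_g-a|=\max_{\lambda\in[-1,1]^m}\ \min_{g\succeq f}\E[\lambda(a_g-a)]\le D.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Since $f$ is not optimal, an optimal belief that is comparable with $f$ is overconfident or underconfident.

\textit{Part 1.} Suppose that all $C_l\le0$, and let $a^0:=\mu+\bar c$. If $z$ is nonincreasing, then $\{j:z_j>a^0_j\}=[l]$ for some $l\ge0$. Thus
\[
\E(z-a^0)_+=\E_f\big[\mathbf 1_{\{\ts\le s_l\}}(z(\ts)-\ty)\big]+C_l\le\E_f\big(z(\ts)-\ty\big)_+.
\]
By \eqref{eq:plus} and Proposition~\ref{prop:dual}, some $g\preceq f$ induces $a^0$, and this belief is optimal.

Conversely, let $g\preceq f$ be optimal. If $g$ separated at some $l$, then so would $f$, contrary to full support. By Lemma~\ref{lem:actions}, $\beta_g$ is constant. Hence $a_g=a^0$ and $C_l=A_f(l)-A_g(l)\le0$.

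\textit{Part 2.} The equivalence is Proposition~\ref{prop:dual} with $a=a^*$. If $g\succeq f$ is optimal, then $A_f\ge A_g$, and $\beta^*$ is nonincreasing with mean $\bar c$. Therefore
\[
\sum_{j\le l}p_j\gamma_j\ge\sum_{j\le l}p_j\beta_j^*\ge P_l\bar c,
\]
that is, $C_l\ge0$.

If both cases held, all the $C_l$ would vanish and $\gamma$ would be constant.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
The first statement implies the second by Proposition~\ref{prop:monotone}. For the converse, suppose that $\gamma_l<\gamma_{l+1}$ for some $l$. The numbers $\bar c$ and $C_r$ are determined by $p$ and $\gamma$, with $C_0=C_m=0$. Put $q:=p_l+p_{l+1}$, and choose $\eta>0$ with
\[
q\eta<\frac{p_lp_{l+1}(\gamma_{l+1}-\gamma_l)}{q}.
\]
Let $u:=(C_{l-1})_+/q+\eta$ and $v:=(C_{l+1})_+/q+\eta$.

\medskip\noindent\textbf{Step 1 (the model).}
For large $K$, take $m+2$ states, labeled by the agent's preferred actions
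\[
-K^2<K<2K<\dots<mK<K^2.
\]
The true posterior after $s_j$ is as follows.
\begin{itemize}
\item If $j<l$, it puts probability $1/2$ on each of $-K^2$ and $jK$.
\item If $j\in\{l,l+1\}$, it puts $u/K^2$ on $-K^2$ and $v/K^2$ on $K^2$. The rest is split between $lK$ and $(l+1)K$, with two thirds of it on $jK$.
\item If $j>l+1$, it puts probability $1/2$ on each of $jK$ and $K^2$.
\end{itemize}
These posteriors are distinct and increasing in stochastic dominance. Set $c=0$ in the two extreme states, and determine its other $m$ values from the equations $\E_f[c(\tth)\mid s_j]=\gamma_j$. As $K\to\infty$, the matrix of this system converges to an invertible block diagonal matrix, so $c$ stays bounded. For large $K$, the states $\theta=y-c$ are then ordered in the same way as $y$, and $\mu$ is strictly increasing.

\medskip\noindent\textbf{Step 2 (the ideal profile is attainable).}
By \eqref{eq:sep}, $\sigma_r$ is at least the reduction in $A_f(r)$ achieved by any exchange of states across the cut between $s_r$ and $s_{r+1}$.
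\begin{itemize}
\item If $r\notin\{l-1,l+1\}$, a mass bounded away from zero can be exchanged between $s_r$ and $s_{r+1}$ over a distance of at least $K$. The relevant pair of states is $(rK,-K^2)$ for $r<l-1$, $((l+1)K,lK)$ for $r=l$, and $(K^2,(r+1)K)$ for $r>l+1$. So $\sigma_r\to\infty$.
\item If $r=l-1\ge1$, exchange the mass $qu/K^2$ that $s_l$ and $s_{l+1}$ have at $-K^2$ with mass that $s_{l-1}$ has at $(l-1)K$. This gives $\sigma_r\ge qu>C_r$.
\item If $r=l+1<m$, exchange the mass $qv/K^2$ that they have at $K^2$ with mass that $s_{l+2}$ has at $(l+2)K$. This gives $\liminf\sigma_r\ge qv>C_r$.
\end{itemize}
Thus $\sigma_r>C_r$ for all $0<r<m$ when $K$ is large. By \eqref{eq:ideal}, $a^*=a_f-\gamma+\bar c$.

\medskip\noindent\textbf{Step 3 (the test fails).}
Suppose first that all $C_r\ge0$. Let $z_j:=lK$ for $j\le l$ and $z_j:=(l+1)K$ for $j>l$, and let $J:=[l-1]\cup\{l+1\}$. Then
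\begin{align*}
\E(z-a^*)_+-\E_f\big(z(\ts)-\ty\big)_+
&\ge\E[\mathbf 1_J(a_f-a^*)]-\E_f\big[\mathbf 1_J(\ty-z)_++\mathbf 1_{J^c}(z-\ty)_+\big]\\
&=C_{l-1}+p_{l+1}(\gamma_{l+1}-\bar c)-p_lu\Big(1+\frac lK\Big)-p_{l+1}v\Big(1-\frac{l+1}K\Big).
\end{align*}
Since $C_{l+1}-C_{l-1}=p_l(\gamma_l-\bar c)+p_{l+1}(\gamma_{l+1}-\bar c)$, the last expression converges to
\[
\frac{p_lp_{l+1}(\gamma_{l+1}-\gamma_l)}{q}-q\eta>0.
\]
By \eqref{eq:plus}, condition \eqref{eq:test} fails for large $K$.

\medskip\noindent\textbf{Step 4 (full support).}
Fix a large $K$. Mix every posterior with the uniform distribution, using a common small weight, and solve again for $c$. The true distribution stays monotone and now has full support, and all the strict inequalities above persist by continuity. In this model either some $C_r<0$ or \eqref{eq:test} fails. In both cases, Proposition~\ref{prop:main} shows that no optimal agent is overconfident.
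\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transfers}]
Suppose that an agent with belief $g$ chooses $x_j$ after $s_j$. He could choose $a_g(j)$ and receive a nonnegative wage, so $w(x_j)\ge(x_j-a_g(j))^2$. Apart from the constant $\E[\mathrm{Var}_f(\tth\mid\ts)]$, the principal's loss is therefore at least
\[
\E\big[(x-\mu)^2+(x-a_g)^2\big]\ge\tfrac12\E[\beta_g^2]\ge\tfrac12\E[(\beta^*)^2].
\]
She attains the last bound if and only if $a_g=a^*$, $x_j=\mu_j+\beta_j^*/2$, and $w(x_j)=(\beta^*_j)^2/4$ for all $j$.

These actions are distinct, because $x=(\mu+a^*)/2$ and the hypothesis makes $a^*$ nondecreasing. Offer the stated wages at these actions and zero elsewhere. Net of his posterior variance, the agent obtains $0$ from $x_j$ after $s_j$, and at most $0$ from any unpaid action. From $x_{j'}$ he obtains
\[
(x_{j'}-a^*_{j'})^2-(x_{j'}-a^*_j)^2.
\]
This is nonpositive, since $|x_{j'}-a^*_{j'}|=|\beta^*_{j'}|/2\le|a^*_{j'}-a^*_j|/2$ for $j'\ne j$. So the bound is attained by every belief that induces $a^*$.
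\end{proof}

\section{General information structures}\label{app:general}

\subsection*{Setting}

Let $f$ be any probability distribution of $(\tth,\ts)$ on $\R^2$ such that $\tth$ and $\ty$ have finite second moments and $\mu(s):=\E_f[\tth\mid s]$ is nondecreasing. As before, $y$ is strictly increasing and $\G$ contains all distributions with the marginals of $f$. Profiles are square-integrable functions of the signal, identified when they agree almost surely. Rules are bounded functions of the signal. The order $\succeq$ compares distribution functions, and $f$ is monotone if it has a version of its posteriors that increases in stochastic dominance.

Full support is replaced by a weaker condition. Say that $f$ \textit{overlaps} if there are no number $t$ and lower half-line $L$, with $0<\Pr_f[\ts\in L]<1$, such that almost surely $\ty\le t$ when $\ts\in L$ and $\ty\ge t$ when $\ts\notin L$. Bivariate normal distributions with correlation in $(0,1)$ are monotone and overlap. So do truth-or-noise structures with a nondegenerate state and precision in $(0,1)$.

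\subsection*{Optimal beliefs}

\begin{proposition}\label{prop:general}
An optimal belief exists, and all optimal beliefs induce the same profile $a^*$. Moreover:
\begin{enumerate}
\item Formula \eqref{eq:dual} and its counterpart for $g\preceq f$ hold, with a supremum in place of the maximum.
\item If $f$ is monotone and $\gamma$ is nonincreasing, some optimal belief satisfies $g\succeq f$.
\item If $f$ overlaps, then $f$ is optimal if and only if $\gamma$ is constant, and Proposition~\ref{prop:main} holds with the numbers $C_l$ replaced by $C(t):=\E_f[(c(\tth)-\bar c)\mathbf 1_{\{\ts\le t\}}]$, $t\in\R$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1 (compactness).}
The set $\G$ is weakly compact. For square-integrable $\phi$ and $\psi$, the map $g\mapsto\E_g[\phi(\tth)\psi(\ts)]$ is continuous on $\G$. Indeed, $\phi$ and $\psi$ can be approximated in $L^2$ by bounded continuous functions, and the error is uniform in $g$ because the marginals are fixed. Hence, if $g^N\to g$ in $\G$, the distribution functions converge pointwise and $a_{g^N}\to a_g$ weakly in $L^2$. The $L^1$ and $L^2$ norms are lower semicontinuous under the latter convergence. Existence follows, and strict convexity gives uniqueness of $a^*$.

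\medskip\noindent\textbf{Step 2 (finite models).}
Cut both axes into right-closed cells at the first $N$ rationals of some enumeration, and discard null cells. Let $\ty^N$ be the mean of $\ty$ on the realized state cell. For $h\in\G$, let $h^N$ be the matrix of its cell probabilities. By martingale convergence, $\ty^N\to\ty$ and $a_{h^N}\to a_h$ in $L^2$.

Any matrix $g^N$ with the marginals of $f^N$ lifts to an element of $\G$ with the same profile: make the state and the signal independent within each rectangle. If $g^N\succeq f^N$ for all $N$, let $g$ be a limit point of the lifts. Its distribution function dominates that of $f$ at rational points, and hence everywhere, so $g\succeq f$. Whenever $a^N\to a$ in $L^2$, Step 1 gives
\begin{equation}\label{eq:limit}
\|a_g-a\|\le\limsup_N\|a_{g^N}-a^N\|
\end{equation}
in both norms. Proposition~\ref{prop:dual} and Lemma~\ref{lem:ascent} apply to these finite models. Their proofs use only that the marginals are positive, and they allow any vector in place of $\mu$.

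\medskip\noindent\textbf{Step 3 (part 1).}
The lower bound in the proof of Proposition~\ref{prop:dual} needs no change. For the upper bound, let $D$ be the supremum and let $a^N$ be the cell average of $a$. The finite result gives $g^N\succeq f^N$ and a nondecreasing step rule $z$ with
\[
\E|a_{g^N}-a^N|=\E|a^N-z|-\E_f|\ty^N-z(\ts)|\le D+\E|a^N-a|+\E_f|\ty^N-\ty|.
\]
By \eqref{eq:limit}, some $g\succeq f$ has $\E|a_g-a|\le D$. Reversing the signal gives the counterpart.

\medskip\noindent\textbf{Step 4 (part 2).}
Each $f^N$ is monotone, and the cell averages $\gamma^N$ of $\gamma$ are nonincreasing. Put $\mu^N:=a_{f^N}-\gamma^N$, which converges to $\mu$ in $L^2$. By Lemma~\ref{lem:ascent}, some $g^N\succeq f^N$ minimizes the $L^2$ distance from the action profile to $\mu^N$ in the finite model. The limit point $g\succeq f$ then satisfies, for every $h\in\G$,
\[
\|a_g-\mu\|_2\le\limsup_N\|a_{g^N}-\mu^N\|_2\le\lim_N\|a_{h^N}-\mu^N\|_2=\|a_h-\mu\|_2.
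\]

\medskip\noindent\textbf{Step 5 (part 3).}
Let $g$ be optimal. As in Lemma~\ref{lem:actions}, it minimizes $\E_h[\beta^*(\ts)\ty]$ over $h\in\G$. Some element of $\G$ makes $\beta^*(\ts)$ and $\ty$ countermonotone. Hoeffding's identity \citep{lehmann} states that a covariance is the integral of the joint distribution function minus the product of the marginal ones. So the two variables must be countermonotone under $g$.

Consequently, whenever $L:=\{\beta^*>r\}$ has probability in $(0,1)$, there is a $t$ such that, $g$-almost surely, $\ty\le t$ on $L$ and $\ty\ge t$ off $L$. Then $\mu=a^*-\beta^*$ is below $t-r$ on $L$ and at least $t-r$ off $L$. Thus $L$ is a lower half-line up to a null set, and $\beta^*$ is nonincreasing.

If also $g\preceq f$, the events $\{\ty>t,\ \ts\in L\}$ and $\{\ty<t,\ \ts\notin L\}$ are null under $f$ as well, contrary to overlap. Hence every optimal $g\preceq f$ has constant bias. Taking $g=f$ proves the first claim. With these facts in place of Lemma~\ref{lem:actions}, and part 1 in place of Proposition~\ref{prop:dual}, the proof of Proposition~\ref{prop:main} applies with lower half-lines in place of the sets $[l]$.
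\end{proof}

\end{document}
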